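\documentclass[reqno,tbtags,a4paper,12pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{lemma*}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathcal{S}}

\title{A short proof of Gaifullin's theorem on realisation of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Steenrod's problem asks which classes $z\in H_n(X;\Z)$ are
continuous images of fundamental classes of closed oriented smooth
manifolds. R.~Thom~\cite{Tho54} showed that some classes are not,
but that every class has a positive multiple which is.
A.~Gaifullin~\cite{Gai08a} discovered that the finite coverings of
a single manifold~$M^n$ are enough for this purpose. Its points are
the real symmetric tridiagonal $(n+1)\times(n+1)$ matrices with a
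fixed spectrum $\lambda_1<\dots<\lambda_{n+1}$. In this note the
main step of his theorem is derived from the fact that left and
right multiplications in a group commute. Throughout, $n\ge1$.

\begin{theorem*}[Gaifullin]
Let $X$ be an arcwise connected space and let $z\in H_n(X;\Z)$.
Then some connected finite-fold covering $\widehat{M}^n$ of~$M^n$
admits a mapping $f:\widehat{M}^n\to X$ with
$f_*[\widehat{M}^n]=qz$, where $q$ is a positive integer.
\end{theorem*}

By C.~Tomei~\cite{Tom84}, $M^n$ is a closed connected orientable
smooth $n$-manifold. We fix an orientation of it and lift this
orientation to all coverings. Tomei also showed that $M^n$ is
aspherical, which is needed only for the following consequence.

\begin{cor*}
Each $n$-dimensional integral homology class of an arcwise
connected space has a positive multiple realised by a closed
oriented aspherical smooth manifold.
\end{cor*}

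We begin with a standard reduction. The class $z$ is the image of
the fundamental class of a strongly connected oriented
pseudo-manifold~$Z$. Thus $Z$ is a finite simplicial complex made
of coherently oriented $n$-simplices, each $(n-1)$-simplex lies in
exactly two of them, and $[Z]$ generates $H_n(Z;\Z)\cong\Z$;
see~\cite[\S 24]{SeTh}. (To obtain~$Z$, glue the simplices of a
singular cycle along cancelling pairs of facets as
in~\cite[\S 2.1]{Hat02}, subdivide, and take the connected sum of
the components along paths in~$X$.) So we may assume that $X=Z$
and $z=[Z]$.

Let $\Delta\subset\R^{n+1}$ be the standard $n$-simplex, and let
$\s$ be the set of nonempty proper subsets of $\{1,\dots,n+1\}$.
For $\omega\in\s$, let $\Delta_\omega$ be the face on which $x_i=0$
for all $i\notin\omega$. An {\it ordered simplex} is an affine
isomorphism~$\sigma$ of~$\Delta$ onto an $n$-simplex of~$Z$. Its
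{\it sign} $\varepsilon(\sigma)$ is $1$ if it preserves orientation
and $-1$ otherwise. The orientation of~$\Delta$ will be specified
later and does not affect the lemma.

\begin{lemma*}
There are a nonempty finite set~$V$, ordered simplices $\sigma_v$
for $v\in V$ \textup(repetitions allowed\textup), and involutions
$s_\omega:V\to V$ for $\omega\in\s$, such that
\begin{itemize}
\item[(a)] $\sigma_v$ and $\sigma_{s_\omega v}$ have opposite signs
and agree on~$\Delta_\omega$, for all $v$ and~$\omega$;
\item[(b)] $s_\omega$ and $s_\gamma$ commute whenever
$\omega\subset\gamma$.
\end{itemize}
\end{lemma*}

\begin{proof}
Start with the set $V$ of all ordered simplices and $\sigma_v=v$.
For $|\omega|=n$, let $s_\omega v$ be the only other ordered
simplex that agrees with~$v$ on the facet~$\Delta_\omega$.
Then (a) holds because $Z$ is oriented, and (b) imposes nothing
so far. We add the remaining sets~$\omega$ one at a time, larger
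sets first.

Let $G$ be the finite group generated by the
permutations~$s_\gamma$ already constructed. Choose $v_0\in V$ and
replace $V$ by~$G$, putting $\sigma_a=\sigma_{a(v_0)}$ for $a\in G$
and letting each $s_\gamma$ act by left multiplication. This
preserves (a) and~(b). Let $H\subset G$ be the subgroup generated
by the $s_\gamma$ with $\gamma\supsetneq\omega$, and let $t$ be one
of these generators. Choose a representative~$c$ of each coset~$Hc$
and define
$$
s_\omega(hc)=htc,\qquad h\in H.
$$
This is an involution, and it commutes with left multiplication
by~$H$. All earlier sets comparable with~$\omega$ contain~$\omega$,
so (b) holds. Finally, $htc=(hth^{-1})hc$, and $hth^{-1}$ is a
product of an odd number of generators of~$H$. Each of them changes
the sign and preserves the restriction to~$\Delta_\omega$, so (a)
holds.
\end{proof}

Next we recall some linear algebra. Write $b_1,\dots,b_n$ for the
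superdiagonal entries of a matrix $L\in M^n$. Conjugation by
diagonal matrices with entries~$\pm1$ gives an action of~$\Z_2^n$
on~$M^n$ in which the $k$th generator~$e_k$ changes only the sign
of~$b_k$. Near a diagonal matrix the eigenvalues equal the diagonal
entries to first order, so $b_1,\dots,b_n$ are local coordinates
on~$M^n$ there. Hence each $e_k$ reverses orientation. Let
$\eta(g)=\pm1$ be the degree of $g\in\Z_2^n$ on~$M^n$.

Let $P\subset M^n$ be the set where all $b_k\ge0$, and $J\subset P$
the set where all $b_k>0$. For $\omega\in\s$ with $|\omega|=k$, let
$F_\omega$ consist of those $L\in P$ for which $b_k=0$ and the
upper left $k\times k$ block has spectrum
$\{\lambda_i:i\in\omega\}$. These sets are closed, and their union
is $P\setminus J$. If $b_k=b_l=0$ and $k<l$, then the block of
size~$k$ is a direct summand of the block of size~$l$. Therefore,
for a given~$L$, {\it the sets $\omega$ with $L\in F_\omega$ form a
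chain}. Every $\Z_2^n$-orbit meets~$P$ in exactly one point, whose
stabiliser is generated by the $e_k$ with $b_k=0$. Since $P$ is
compact, the mapping $(g,L)\mapsto gL$ gives a homeomorphism
$$
(\Z_2^n\times P)/{\sim}\;\cong\;M^n,\qquad
(g,L)\sim(e_{|\omega|}g,L)\quad\text{for }L\in F_\omega.
$$

Let $\mu_i(L)$ be the square of the first coordinate of a unit
eigenvector of~$L$ with eigenvalue~$\lambda_i$. These numbers have
sum~$1$ and define a continuous mapping $\mu:P\to\Delta$. If
$L\in F_\omega$ and $i\notin\omega$, the eigenvector comes from the
lower block, so its first coordinate vanishes. Thus
$\mu(F_\omega)\subset\Delta_\omega$. The classical inverse spectral
theorem for Jacobi matrices states that {\it $\mu$ maps $J$
homeomorphically onto the interior of~$\Delta$}; see~\cite{Mos75}
or~\cite[Theorem~2.2]{LST08}. (To recover $L$, put
$u=(\sqrt{\mu_i})$ and $\Lambda=\operatorname{diag}(\lambda_i)$,
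apply the Gram--Schmidt process to $u,\Lambda u,\dots,\Lambda^nu$,
and write $\Lambda$ in the resulting basis.) We orient $\Delta$ so
that this homeomorphism preserves orientation.

\begin{proof}[Proof of the theorem]
Take $V$, $\sigma_v$ and $s_\omega$ from the lemma, and put
\begin{gather*}
N=(V\times\Z_2^n\times P)/{\sim},\qquad
(v,g,L)\sim(s_\omega v,e_{|\omega|}g,L)\quad\text{for }L\in F_\omega;\\
p[v,g,L]=gL\in M^n,\qquad f[v,g,L]=\sigma_v(\mu(L))\in Z.
\end{gather*}
Both mappings respect the identifications and so are continuous.
For~$f$ this follows from (a) and the inclusion
$\mu(F_\omega)\subset\Delta_\omega$.

We check that $p$ is a finite-fold covering. Given $L\in P$, let
$\omega_1\subsetneq\dots\subsetneq\omega_m$, $m\ge0$, be all the
sets with $L\in F_{\omega_j}$. Removing the other $F_\omega$
from~$P$ leaves an open neighbourhood~$O$ of~$L$ in~$P$. By~(b),
the involutions $(s_{\omega_j},e_{|\omega_j|})$ define an action
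of~$\Z_2^m$ on $V\times\Z_2^n$. The action on the second factor is
free, since the numbers $|\omega_j|$ are distinct. Hence each orbit
$B\subset V\times\Z_2^n$ projects bijectively and equivariantly
onto an orbit $B'\subset\Z_2^n$. The parts of $N$ and~$M^n$ lying
over~$O$ are the disjoint unions of the open sets
$(B\times O)/{\sim}$ and $(B'\times O)/{\sim}$ respectively, and
$p$ maps each set of the first kind homeomorphically onto one of
the second. So $p$ is a covering.

It remains to find the degree of~$f$. On the open cell
$\{(v,g)\}\times J$ of~$N$ we have
$f=\sigma_v\circ\mu\circ g^{-1}\circ p$. This is a homeomorphism
onto an open $n$-simplex of~$Z$, of sign
$\varepsilon(\sigma_v)\eta(g)$. Each elementary identification
changes both factors, so their product is a locally constant
function on~$N$. Choose a cell on which it equals~$1$, which can be
arranged by the choice of~$g$, and let $\widehat{M}^n$ be the
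component of~$N$ containing this cell. Then $\widehat{M}^n$ is a
connected finite-fold covering of~$M^n$. The mapping $f$ preserves
orientation on all of its open cells $\{(v,g)\}\times J$ and sends
their complement to the $(n-1)$-skeleton of~$Z$. Consequently
$f_*[\widehat{M}^n]=q[Z]$, where $q\ge1$ is the number of these
cells that have the same image as the chosen one.
\end{proof}

The plan of gluing copies of~$P$ by involutions satisfying (a)
and~(b), with an extra factor~$\Z_2^n$ to obtain a covering, is
Gaifullin's~\cite{Gai08a,Gai08b} and goes back to~\cite{Gai07}.
What is new here is the construction of the involutions.
In~\cite{Gai08a} they are defined all at once. Each simplex is
supplied with all possible systems of auxiliary pairings, and
crossing a face conjugates some of these pairings by another.
In~\cite{Gai13} that construction is recast by embedding a
right-angled Coxeter group in a semidirect product of a free
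product with a group of its automorphisms, and in~\cite{Gai16} it
is adapted to graph-associahedra. Passing to the regular action
before adding each involution removes the auxiliary pairings, the
conjugation rule and the computation of commutation relations. It
does not give the closed formula for the multiplicity found
in~\cite{Gai08a}, which is not part of the theorem.

There are two smaller simplifications. Ordered simplices replace
the colouring of~$Z$. The mapping~$\mu$ replaces both Tomei's
identification of~$P$ with the permutahedron and the piecewise
linear mapping of the permutahedron onto the simplex. The same
spectral data were used by P.~Gibson~\cite{Gib02} to study the
topology of~$M^n$ itself.

\end{document}
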